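\documentclass[11pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Sym}{Sym}

\title{Three generators for coprimely invariably generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Detomi, Lucchini and Roney-Dougal proved that a finite group which is invariably generated by elements of pairwise coprime orders needs at most three generators, and at most two when it is soluble.

We give a short proof, by lifting generators over a minimal normal subgroup. It uses no crown-based powers, no results on probabilistic generation and no case analysis of simple groups. The classification enters only through the Schreier conjecture and the number of generators of an almost simple group.
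\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite, and $d(G)$ is the least size of a generating set of $G$. Elements $g_1,\dots,g_u$ of $G$ are said to \emph{invariably generate} $G$ if they generate $G$ whenever each of them is replaced by an arbitrary conjugate (see \cite{Dixon, KLS}).

\begin{definition}
We call $G$ \emph{coprimely invariably generated} if some elements of pairwise coprime orders invariably generate it.
\end{definition}

This property clearly passes to quotients. Our purpose is to give a simpler proof of the main result of Detomi, Lucchini and Roney-Dougal \cite{DLR}.

\begin{thm}\label{main}
Every coprimely invariably generated group $G$ satisfies $d(G)\le 3$.
\end{thm}

An example in \cite{DLR} shows that three generators may be needed. On the way we also recover the better bound obtained there for soluble groups.

\begin{thm}\label{soluble}
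Every soluble coprimely invariably generated group $G$ satisfies $d(G)\le 2$.
\end{thm}

The proof of Theorem~\ref{main} in \cite{DLR} starts from the reduction to crown-based powers in \cite{DVL98}, and from formulae for their numbers of generators. Most of the work concerns a non-abelian socle $S^n$. For this case the authors combine the theorem of Lucchini and Menegazzo \cite{LM}, the lower bound of Detomi and Lucchini \cite{DL} on the conditional probability of generating a monolithic group, and a result of Fulman and Guralnick \cite{FG} on classes in cosets. They also need an inequality for numbers of conjugacy classes of $S$, which they verify for each family of simple groups in turn.

We use none of these results. Our only input from the classification is Theorem~\ref{almost} below, whose formula for the number of generators is the special case of \cite{LM} with simple socle. The argument in \cite{DLR} is delicate because it reaches \emph{two} generators in the non-abelian case. That is needed for the theorem on presentation rank in the same paper, which we do not reprove, but Theorem~\ref{main} allows us to work with triples. Sylow's theorem then gives a good enough bound on conjugacy classes, and the following estimate gives enough generating triples. For $A\trianglelefteq L$, we write $\Gamma(L,A)$ for the group of automorphisms of $L$ that fix every coset of $A$.

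\begin{thm}\label{triples}
Let $L$ have a unique minimal normal subgroup $A\cong S^n$, where $S$ is non-abelian simple. If $n=1$, assume also that $d(L)=2$. If $L=\langle x_1,x_2,x_3\rangle A$, then at least $|A|\,|\Gamma(L,A)|$ of the triples in $x_1A\times x_2A\times x_3A$ generate $L$.
\end{thm}

This estimate is much weaker than what follows from \cite{LM} and \cite{DL}; our contribution is a short direct proof. The normaliser of a simple factor has index $n$, and so has $2n+1$ Schreier generators. When $n\ge2$, two of them can be spared to generate that factor, so we need no information about the maximal subgroups of $S$.

Several other steps adapt earlier ideas, although we prove them in full. Proposition~\ref{abelian} is a cohomological form of the argument in \cite[Section~4]{DLR}, Lemma~\ref{classes} extends to cosets the induction that opens \cite[Section~7]{DLR}, and Lemma~\ref{epis} recasts the pigeonhole argument of \cite[Section~5]{DLR}. Comparing generating tuples with epimorphisms and complements is a method of Hall \cite{Hall} and Gasch\"utz \cite{G59}, which also underlies \cite{DVL98}. The count of diagonal subgroups in Lemma~\ref{diagonal} is standard; compare \cite{DL} and \cite[Section~3.4]{HQ}.

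Section~\ref{sec:background} collects the known facts that we use. Abelian minimal normal subgroups are treated in Section~\ref{sec:soluble}, which yields Theorem~\ref{soluble}. We deduce Theorem~\ref{main} from Theorem~\ref{triples} in Section~\ref{sec:main}, and prove Theorem~\ref{triples} in Section~\ref{sec:triples}.

\section{Background material}\label{sec:background}

The first assertion below is the Schreier conjecture, a standard consequence of the classification of finite simple groups. The second is due to Dalla Volta and Lucchini \cite{DVL95}.

\begin{thm}\label{almost}
If $S$ is a non-abelian simple group, then $\Out S$ is soluble. If $S\le X\le \Aut S$, then $d(X)=\max\{2,d(X/S)\}\le 3$.
\end{thm}

In particular $d(S)=2$. Since $\Aut S$ acts semiregularly on the generating pairs of $S$, there are at least $|\Aut S|$ such pairs, and so $|\Out S|\le |S|$.

The next three lemmas are elementary. When a normal subgroup $M$ is understood, a \emph{lift} of $(x_1,\dots,x_r)$ means an element of $x_1M\times\dots\times x_rM$.

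\begin{lemma}[Gasch\"utz \cite{G55}]\label{gaschutz}
Let $M\trianglelefteq Y$ and $r\ge1$. All tuples $(x_1,\dots,x_r)$ with $Y=\langle x_1,\dots,x_r\rangle M$ have the same number of lifts that generate $Y$.
\end{lemma}

\begin{lemma}[Jerrum \cite{Jerrum}]\label{jerrum}
Every subgroup $P$ of $\Sym(k)$ satisfies $d(P)\le k-1$.
\end{lemma}

A subgroup of a direct product is \emph{subdirect} if it projects onto every factor, and \emph{diagonal} if it projects isomorphically onto every factor.

\begin{lemma}[Scott {\cite[p.~328]{Scott}}]\label{scott}
Let $D$ be a subdirect subgroup of $A=S^n$, where $S$ is non-abelian simple. Then there is a unique partition of the set of factors such that $D$ is a direct product of diagonal subgroups, one for each part.
\end{lemma}

Since $Z(S)=1$, it follows that $N_A(D)=D$.

We close with two well-known bounds on cohomology; see \cite{AG} and \cite{St}. Aschbacher and Guralnick prove that the first inequality is strict, but the easy version suffices here.

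\begin{lemma}\label{H1}
Let $V$ be a faithful irreducible $\mathbb F_pX$-module. Then $|H^1(X,V)|\le |V|$, and $H^1(X,V)=0$ if $X$ is soluble.
\end{lemma}

\begin{proof}
We may assume that $X\ne1$. Let $M$ be a minimal normal subgroup of $X$. Then $C_V(M)=0$, so $H^1(X,V)$ embeds in $H^1(M,V)$ by the inflation-restriction sequence. If $M$ is abelian, then it is a $p'$-group and $H^1(M,V)=0$.

Otherwise, write $V$ as a direct sum of irreducible $M$-modules. For each summand $W$, some simple factor $S$ of $M$ has $C_W(S)=0$, so $H^1(M,W)$ embeds in $H^1(S,W)$. As $d(S)=2$, there are at most $|W|^2$ cocycles $S\to W$, and $|W|$ of them are coboundaries. Thus $|H^1(M,W)|\le|W|$, and we multiply over the summands.
\end{proof}

\section{Proof of Theorem \ref{soluble}}\label{sec:soluble}

\begin{prop}\label{abelian}
Let $N$ be an abelian minimal normal subgroup of a coprimely invariably generated group $G$, and put $C=C_G(N)$. If $d(G/N)\le d<d(G)$, then $|H^1(G/C,N)|>|N|^{d-2}$.
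\end{prop}

\begin{proof}
We estimate in two ways the order of the group $Z^1(G,N)$ of cocycles, that is, maps $\delta\colon G\to N$ satisfying $\delta(gh)=\delta(g)^h+\delta(h)$ in additive notation.

Fix a $d$-tuple that generates $G$ modulo $N$. Each of its $|N|^d$ lifts generates a proper subgroup $H$ with $HN=G$. Then $H\cap N\trianglelefteq G$, so $H$ is a complement to $N$. Different lifts give different complements, since a complement meets each coset of $N$ once. Each complement $H$ is the set of zeros of the non-zero cocycle $ha\mapsto a$, where $h\in H$ and $a\in N$. Hence $|Z^1(G,N)|>|N|^d$.

Now let $g_1,\dots,g_u$ be invariable generators of pairwise coprime orders, numbered so that $|g_i|$ is coprime to $|N|$ for $i>1$. We claim that a cocycle $\delta$ with $\delta(g_1)=0$ vanishes on $C$. For $c\in C$ and $g\in G$, applying $\delta$ to the identities $gc^g=cg$ and $cg^c=gc$ gives
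\[
\delta(c^g)=\delta(c)^g,\qquad \delta(g^c)=\delta(g)+\delta(c)-\delta(c)^g .
\]
The restriction of $\delta$ to $C$ is a homomorphism, so $\delta(C)$ is a submodule of $N$. Suppose that $\delta(C)=N$. For $i>1$ we have $H^1(\langle g_i\rangle,N)=0$, so $\delta(g_i)=a_i^{g_i}-a_i$ for some $a_i\in N$. Choose $c_i\in C$ with $\delta(c_i)=a_i$. Then $\delta$ vanishes on $g_1,g_2^{c_2},\dots,g_u^{c_u}$. These elements generate $G$, so $\delta=0$. This contradiction proves the claim.

The kernel of the map $\delta\mapsto\delta(g_1)$ therefore embeds in $Z^1(G/C,N)$, and
\[
|N|^d<|Z^1(G,N)|\le |N|\,|Z^1(G/C,N)|\le |N|^2\,|H^1(G/C,N)|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{soluble}]
Let $N$ be a minimal normal subgroup of a counterexample $G$ of least order. Proposition~\ref{abelian} with $d=2$ gives $H^1(G/C_G(N),N)\ne0$, contrary to Lemma~\ref{H1}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

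For a finite set of primes $\pi$, we write $|A|_\pi$ for the $\pi$-part of $|A|$. The $p$-part and the $p'$-part of an element $g$ are written $g_p$ and $g_{p'}$.

\begin{lemma}\label{classes}
Let $A\trianglelefteq L$ and $l\in L$. The $\pi$-elements of $lA$ form at most $|A|_\pi$ classes under conjugation by $A$.
\end{lemma}

\begin{proof}
We use induction on $|\pi|$, the case $\pi=\varnothing$ being clear. Choose $p\in\pi$ and a Sylow $p$-subgroup $P$ of $\langle l_p\rangle A$, so that $\langle l_p\rangle A=PA$. Let $g\in lA$ be a $\pi$-element. Then $g_p\in l_pA$, and after conjugating $g$ by an element of $A$ we may assume that $g_p$ is one of the $|A|_p$ elements of $P\cap l_pA$.

Given $g_p=x$, the element $g_{p'}$ lies in $C_L(x)\cap l_{p'}A$, which is a coset of $C_A(x)$ in $C_L(x)$. By induction there are at most $|C_A(x)|_{\pi\setminus\{p\}}\le|A|_{\pi\setminus\{p\}}$ choices for $g_{p'}$ up to conjugation by $C_A(x)$. The result follows.
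\end{proof}

\begin{lemma}\label{epis}
Let $G$ be coprimely invariably generated, let $\rho\colon G\to L$ be an epimorphism, and let $A$ be a minimal normal subgroup of $L$. Then at most $|A|\,|\Gamma(L,A)|$ epimorphisms $G\to L$ agree with $\rho$ modulo $A$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_u$ be invariable generators of pairwise coprime orders, and let $\pi_i$ be the set of primes dividing $|g_i|$. If $\phi$ is one of the epimorphisms in question, then $\phi(g_i)$ is a $\pi_i$-element of $\rho(g_i)A$. Call the list of the $A$-classes of $\phi(g_1),\dots,\phi(g_u)$ the \emph{type} of $\phi$. By Lemma~\ref{classes} there are at most $\prod_i|A|_{\pi_i}\le|A|$ types. Two of our epimorphisms with the same kernel differ by an element of $\Gamma(L,A)$, so it suffices to show that the type determines the kernel.

Suppose that $\phi$ and $\psi$ have the same type but different kernels. The kernels have equal order, so $\psi(\ker\phi)$ is a non-trivial normal subgroup of $L$. It is contained in $A$, and hence equals $A$. We may therefore choose $k_i\in\ker\phi$ with $\phi(g_i)=\psi(g_i)^{\psi(k_i)}$. Then $\phi$ and $\psi$ agree on $g_1^{k_1},\dots,g_u^{k_u}$. These elements generate $G$, so $\phi=\psi$, a contradiction.
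\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be a minimal normal subgroup of a counterexample $G$ of least order, so that $G=\langle x_1,x_2,x_3\rangle N$ for some $x_1,x_2,x_3$. By Proposition~\ref{abelian} with $d=3$ and Lemma~\ref{H1}, $N$ is non-abelian.

Let $\rho$ be the natural map from $G$ to $L=G/C_G(N)$. Then $A=\rho(N)\cong N$ is the unique minimal normal subgroup of $L$. If $A$ is simple, then $L/A$ is a soluble quotient of $G$, so $d(L)=2$ by Theorems~\ref{soluble} and~\ref{almost}. Thus in all cases Theorem~\ref{triples} provides at least $|A|\,|\Gamma(L,A)|$ generating triples $(z_1,z_2,z_3)$ of $L$ with $z_k\in\rho(x_k)A$.

Given such a triple, choose $y_k\in x_kN$ with $\rho(y_k)=z_k$, and put $H=\langle y_1,y_2,y_3\rangle$. Then $HN=G$, and $H\ne G$ because $d(G)>3$. Moreover $H\cap N$ is normal in $HC_G(N)=G$, so $H$ is a complement to $N$. Hence
\[
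\phi(ha)=\rho(h)\qquad(h\in H,\ a\in N)
\]
defines an epimorphism $\phi\colon G\to L$ that agrees with $\rho$ modulo $A$. Since $\phi(x_k)=z_k$, different triples give different epimorphisms. Since $\phi(N)=1$, none of them is $\rho$. Counting $\rho$ as well, we have more epimorphisms than Lemma~\ref{epis} allows.
\end{proof}

\section{Proof of Theorem \ref{triples}}\label{sec:triples}

We keep the notation of the theorem, write $A=S_1\times\dots\times S_n$ with $S_i\cong S$, and put
\[
T=|S|^{3n-1}\,|\Out S|.
\]
For a lift $(y_1,y_2,y_3)$ of $(x_1,x_2,x_3)$, let $H=\langle y_1,y_2,y_3\rangle$. Since $HA=L$, the groups $H$ and $L$ induce the same transitive permutation group on the factors $S_i$, and $H=L$ if and only if $H\cap A=A$.

\begin{lemma}\label{subdirect}
If $n\ge2$, then $H\cap A$ is subdirect in $A$ for at least $T$ lifts.
\end{lemma}

\begin{proof}
Let $K=N_L(S_1)$, and let
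\[
\sigma\colon K\to\Aut S_1\times\Sym(n-1)
\]
record the action on $S_1$ and the permutation of the other factors. Put $Y=\sigma(K)$ and $M=\sigma(A)=\Inn S_1\times1$.

It suffices to find $T$ lifts with $\sigma(H\cap K)=Y$. Indeed, for such a lift let $B$ be the preimage of $M$ in $H\cap K$. Then $B$ normalises every factor, so $B/(B\cap A)$ embeds in the soluble group $(\Out S)^n$. As $\sigma(B)=M$ is perfect, $\sigma(B\cap A)=M$. Thus $H\cap A$ projects onto $S_1$, and by transitivity onto every factor.

The group $Y/M$ embeds in $\Out S\times\Sym(n-1)$, so it is an extension of a subgroup of $\Out S$ by a subgroup of $\Sym(n-1)$. Theorem~\ref{almost} and Lemma~\ref{jerrum} give
\[
d(Y/M)\le 3+(n-2)\le 2n-1.
\]
Hence some tuple $(v_1,\dots,v_{2n-1},1,1)$ generates $Y$ modulo $M$. Every lift of this tuple whose last two entries generate $M$ is a generating tuple for $Y$. By Lemma~\ref{gaschutz}, we obtain the following.
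\begin{itemize}
\item[$(*)$] Every $(2n+1)$-tuple that generates $Y$ modulo $M$ has at least $|S|^{2n-1}|\Aut S|$ lifts that generate $Y$.
\end{itemize}

Now form the connected graph on $\{1,\dots,n\}$ with an edge $(i,k)$ from $i$ to $j$ whenever $S_i^{x_k}=S_j$. Write
\[
y_k=a_{1k}\cdots a_{nk}\,x_k,\qquad a_{ik}\in S_i.
\]
A lift of $(x_1,x_2,x_3)$ is then a free choice of one coordinate $a_{ik}$ for each of the $3n$ edges. The isomorphism $S_i\to S_j$ induced by $y_k$ is $s\mapsto s^{a_{ik}x_k}$, and depends on that coordinate only. Choose a spanning tree, and let $t_i$ be the word in the $y_k^{\pm1}$ read along the path from $1$ to $i$ in the tree. By Schreier's lemma, $H\cap K$ is generated by the $2n+1$ elements
\[
w_{ik}=t_i\,y_k\,t_j^{-1},
\]
where $(i,k)$ is an edge outside the tree and $j$ is its endpoint. Since $K=(H\cap K)A$, the elements $\sigma(w_{ik})$ generate $Y$ modulo $M$.

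Fix the coordinates on the tree, in any of the $|S|^{n-1}$ possible ways. This fixes the isomorphisms $S_1\to S_i$ induced by the $t_i$, while the permutation of the factors induced by $w_{ik}$ is the same for all lifts. So $\sigma(w_{ik})$ now depends on $a_{ik}$ alone, and it runs once through a coset of $M$ as $a_{ik}$ runs through $S_i$. By $(*)$, at least $|S|^{2n-1}|\Aut S|$ choices of the remaining coordinates give $\sigma(H\cap K)=Y$. In total we have at least $|S|^{3n-2}|\Aut S|=T$ such lifts.
\end{proof}

\begin{lemma}\label{diagonal}
If $n\ge2$, then $H\cap A$ is a proper subdirect subgroup of $A$ for at most $T/2$ lifts.
\end{lemma}

\begin{proof}
Suppose that $D=H\cap A$ is proper and subdirect. The partition given by Lemma~\ref{scott} is preserved by $H$, so it is a block system for $L$, with $m\le n/2$ blocks. A block system is determined by the block containing $S_1$, so there are at most $2^{n-1}$ possible partitions.

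For a given partition there are $|\Aut S|^{n-m}$ products of diagonal subgroups. For a given $D$, each $y_k$ lies in $x_kA\cap N_L(D)$, which is a coset of $N_A(D)=D$ and so has $|S|^m$ elements. Since $|\Out S|\le|S|$, each partition accounts for at most
\[
|\Aut S|^{n-m}|S|^{3m}\le|\Out S|\,|S|^{2n+m-1}=T\,|S|^{m-n}\le T\,|S|^{-n/2}\le 2^{-n}\,T
\]
lifts. Summing over the partitions gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{triples}]
Put $\Gamma=\Gamma(L,A)$. If $n=1$, write $L=\langle a,b\rangle$. The triples $(a^\gamma,b^\gamma,s)$ with $\gamma\in\Gamma$ and $s\in A$ are $|A|\,|\Gamma|$ distinct lifts of $(a,b,1)$, and they all generate $L$. The result follows from Lemma~\ref{gaschutz}.

Now let $n\ge2$. Since $C_L(A)=1$, we may regard both $L$ and $\Gamma$ as subgroups of $\Aut A$, and then $[L,\Gamma]\le A$. The elements of $\Gamma$ that normalise $S_1$ and induce an inner automorphism on it form a subgroup of index at most $n|\Out S|$. If $\gamma$ is such an element and $l\in L$, then $\gamma^l$ induces an inner automorphism on $S_1^l$. So does $\gamma$, because $\gamma^l\in\gamma A$. By transitivity $\gamma\in A$, and hence $|\Gamma|\le n|\Out S|\,|A|$.

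Finally, $|S|^{n-1}\ge2n$. By Lemmas~\ref{subdirect} and~\ref{diagonal}, the number of lifts that generate $L$ is therefore at least
\[
\frac T2=\frac{|S|^{n-1}}2\,|\Out S|\,|A|^2\ge n|\Out S|\,|A|^2\ge|A|\,|\Gamma|. \qedhere
\]
\end{proof}

\end{document}
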